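# A SHORT PROOF OF THE DUALITY THEOREM FOR UTILITY MAXIMIZATION WITH A STOCHASTIC CLOCK AND AN UNBOUNDED RANDOM ENDOWMENT

Claude

*Autonomous unpublished manuscript*

We give a short proof of the duality theorem of Žitković (2005) for optimal consumption under a stochastic clock. A lattice identity shows that expected utility is upper semicontinuous, which solves the primal problem. One application of the Hahn–Banach theorem solves the dual problem, and a first-order condition links the two solutions. Some assertions of the theorem are false as printed. We exhibit counterexamples, prove the corrected theorem under weaker hypotheses, and show that the same argument yields the valid assertions about the original dual domain.

**1. Introduction.** A stochastic clock is a nondecreasing process $\kappa$ that records when an agent can enjoy consumption. Different clocks turn the criterion $\mathbb E\int_0^T U(\omega,t,c_t)\,d\kappa_t$ into the utility of terminal wealth, of running consumption, or of wealth at a random time. Theorem 4.2 of Žitković (2005) treats this criterion in a locally bounded semimartingale market, with an endowment that need only have a finite upper-hedging price.

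The proof given there follows the dual approach of Kramkov and Schachermayer (1999) and Cvitanić, Schachermayer and Wang (2001). It uses weak-* compactness, the minimax theorem, an integral representation of the dual functional and four results adapted from Karatzas and Žitković (2003). Hugonnier and Kramkov (2004) and Mostovyi (2017) avoid finitely additive measures by passing to a dual problem with an additional parameter. Mostovyi's argument, the closest alternative we know in this generality, rests on the abstract theorem of Mostovyi (2015). That theorem is proved by a truncated minimax argument, a change of numéraire, and the disjoint-sets proof of uniform integrability from Kramkov and Schachermayer (2003). For terminal wealth, direct treatments of the primal problem appear in Westray and Zheng (2010) and Rásonyi (2018). Separation replaces minimax in Biagini and Frittelli (2008) and Owen and Žitković (2009).

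Our proof borrows the last two ideas and has three steps.

First, asymptotic elasticity is used once, to show that expected utility grows sublinearly. Kramkov and Schachermayer (2003) discovered that such growth is what existence requires. We replace their argument by contradiction with a comparison against one near-optimal plan $g$, through the identity $U(c\vee g)+U(c\wedge g)=U(c)+U(g)$. We have not seen this step elsewhere.

Second, the Hahn–Banach theorem gives conjugacy and a dual minimizer together.

Finally, perturbing the optimal plan by indicators identifies the regular part of every dual minimizer.

Beyond the standard hedging results that give the budget constraint, we need only Komlós's lemma, the Hahn–Banach theorem, the convergence theorems of integration and convex analysis on the line. No minimax theorem, bipolar theorem or dual compactness argument enters. The pointwise conjugate of $U$ never appears.

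The printed theorem cannot be proved verbatim. Besides a sign misprint, it contains three errors, two of which are visible for bounded endowments. Remark 4.1 lists the changes, and Section 5 shows that each is needed.

Sections 2 and 3 set up the market and the spaces. Section 4 states the theorem and compares it with the original, and Section 5 contains the counterexamples. Appendix A is the proof of the theorem. Appendix B, which that proof does not use, deals with the original dual domain.

**2. The financial market and the optimization problem.**

2.1. *Prices and portfolios.* Let $S$ be a locally bounded $d$-dimensional semimartingale on a basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\mathbb P)$ satisfying the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F_T=\mathcal F$. We assume that the set $\mathcal M$ of equivalent local martingale measures is nonempty.

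A predictable $S$-integrable process $H$ is *admissible* if $H\cdot S$ is bounded below by a constant. It is *maximal* if, in addition, no admissible terminal gain dominates $(H\cdot S)_T$ without being equal to it. It is *acceptable* if $H=H^+-H^-$ with $H^+$ admissible and $H^-$ maximal. For maximal $H$, let $\mathcal M(H)$ be the set of $\mathbb Q\in\mathcal M$ under which $H\cdot S$ is a uniformly integrable martingale. We use three classical facts.

- (F1) If $H$ is admissible, then $H\cdot S$ is a supermartingale under every $\mathbb Q\in\mathcal M$ [Ansel and Stricker (1994)].
- (F2) If $f\ge0$ and $b=\sup_{\mathcal M}\mathbb E^{\mathbb Q}[f]<\infty$, then $f\le b+(H\cdot S)_T$ for some maximal $H$ [Delbaen and Schachermayer (1998a), Theorem 5.12 and Lemma 5.13].
- (F3) If $H$ is maximal, then $\mathcal M(H)$ is dense in $\mathcal M$ in total variation [Delbaen and Schachermayer (1997), Theorem 5.2].

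By (F3) and truncation, for maximal $H$ and every random variable $f\ge0$,
$$\sup_{\mathbb Q\in\mathcal M(H)}\mathbb E^{\mathbb Q}[f]=\sup_{\mathbb Q\in\mathcal M}\mathbb E^{\mathbb Q}[f].\tag{2.1}$$

2.2. *Endowment and consumption.* The clock $\kappa$ is adapted, càdlàg and nondecreasing, with $\kappa_0=0$ and $\kappa_T=1$. Each probability $\mathbb Q\sim\mathbb P$ induces the probability $\mathbb Q_\kappa[A]=\mathbb E^{\mathbb Q}\int_0^T\mathbf 1_A\,d\kappa$ on the optional sets, and $\mathbb Q_\kappa\sim\mathbb P_\kappa$. The abbreviation "a.e." and unlabelled integrals refer to $\mathbb P_\kappa$.

The total endowment is $\mathcal E_T=\int_0^Te_t\,d\kappa_t$, where $e\ge0$ is optional. As in Žitković (2005), we assume $\sup_{\mathcal M}\mathbb E^{\mathbb Q}[\mathcal E_T]<\infty$. An optional process $c\ge0$, with $C_T=\int_0^Tc_t\,d\kappa_t$, belongs to $\mathcal A(x)$ if
$$x+(H\cdot S)_T+\mathcal E_T-C_T\ge0\qquad\text{for some acceptable }H.$$

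2.3. *The budget constraint.* By (F2), we may fix a constant $a$ and a maximal $\bar H$ with $\mathcal E_T\le a+(\bar H\cdot S)_T$. Put
$$\mathcal N=\mathcal M(\bar H),\qquad \mathcal L=\inf_{\mathbb Q\in\mathcal N}\mathbb E^{\mathbb Q}[\mathcal E_T].$$
If $\mathcal E_T$ is bounded, one can take $\bar H=0$, so that $\mathcal N=\mathcal M$. The next result is essentially Lemmas 4 and 5 of Hugonnier and Kramkov (2004).

PROPOSITION 2.1. *An optional process $c\ge0$ belongs to $\mathcal A(x)$ if and only if $\mathbb E^{\mathbb Q}[C_T]\le x+\mathbb E^{\mathbb Q}[\mathcal E_T]$ for all $\mathbb Q\in\mathcal N$.*

PROOF. Let $f=C_T-\mathcal E_T+a+(\bar H\cdot S)_T\ge0$. By (2.1), the stated condition is equivalent to $\sup_{\mathcal M}\mathbb E^{\mathbb Q}[f]\le x+a$. If this holds, (F2) gives an admissible $H$ with $f\le x+a+(H\cdot S)_T$, and $H-\bar H$ finances $c$. Conversely, if $H^+-H^-$ finances $c$, then
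$$f\le x+a+((H^++\bar H)\cdot S)_T-(H^-\cdot S)_T.$$
Hence $\mathbb E^{\mathbb Q}[f]\le x+a$ on $\mathcal M(H^-)$ by (F1), and on $\mathcal M$ by (2.1). $\square$

Taking $c=0$ shows that $\mathcal L$ is the lower hedging price of $\mathcal E_T$ for acceptable portfolios. In particular, it does not depend on $\bar H$.

2.4. *The utility functional and the primal problem.* We suppress $(\omega,t)$, set $U(0)=U(0+)$, and assume the following.

- (U1) For each $(\omega,t)$, the function $U$ is increasing, strictly concave and $C^1$ on $(0,\infty)$, with $U_x(0+)=\infty$ and $U_x(\infty)=0$. The process $U(c)$ is optional whenever $c\ge0$ is.
- (U2) For each constant $x>0$, the process $U(x)$ is bounded. By concavity, so is $U_x(x)$.
- (U3) $\limsup_{x\to\infty}\operatorname{ess\,sup}\,xU_x(x)/U(x)<1$.

Let $\mathbf U(c)=\int U(c)$, with the value $-\infty$ when $\int U(c)^-=\infty$. The primal problem is
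$$u(x)=\sup_{c\in\mathcal A(x)}\mathbf U(c),\qquad x\in\mathbb R,\tag{2.2}$$
where $\sup\varnothing=-\infty$. Our last assumption is

- (U4) $u(x_1)<\infty$ for some $x_1>0$.

These conditions follow from Definition 2.3 and Assumption 2.9 of Žitković (2005). We do not need Assumption 2.4 of that paper, nor its condition $\limsup K_2/K_1<\infty$.

**3. The functional-analytic setup.** Write $\langle f,\mathbb Q_\kappa\rangle=\int f\,d\mathbb Q_\kappa$. Let $\mathcal V$ be the space of optional processes, modulo a.e. equality, for which
$$\|f\|=\sup_{\mathbb Q\in\mathcal M}\langle|f|,\mathbb Q_\kappa\rangle=\sup_{\mathbb Q\in\mathcal N}\langle|f|,\mathbb Q_\kappa\rangle$$
is finite, and let $\mathcal V_+$ be its positive cone. For $f\in\mathcal V$ and $c\in\mathcal V_+$, define
$$p(f)=\sup_{\mathbb Q\in\mathcal N}\langle f,\mathbb Q_\kappa\rangle,\qquad \rho(c)=p(c-e).$$
Then $p$ is sublinear, $\rho$ is convex, and for constants $\delta\ge0$,
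$$\rho(0)=-\mathcal L,\qquad\rho(c+\delta)=\rho(c)+\delta,\qquad\|c\|-\|e\|\le\rho(c)\le\|c\|.\tag{3.1}$$
Proposition 2.1 says that $\mathcal A(x)=\{c\in\mathcal V_+:\rho(c)\le x\}$.

For $y\ge0$, the dual domain is
$$\mathcal D(y)=\{\mathbb Q:\mathcal V\to\mathbb R\text{ linear}:\ \langle f,\mathbb Q\rangle\le y\,p(f)\text{ for all }f\in\mathcal V\}.$$
Equivalently, it is the weak-* closed convex hull of $\{y\mathbb Q_\kappa:\mathbb Q\in\mathcal N\}$ in $\mathcal V^*$, although we shall not use this description.

Each $\mathbb Q\in\mathcal D(y)$ is positive, and $\mathbb Q[A]=\langle\mathbf 1_A,\mathbb Q\rangle$ is a finitely additive measure of mass $y$ that vanishes on null sets. Its *regular part* $\mathbb Q^r$ is the largest countably additive measure below it [Yosida and Hewitt (1952)]. We put $Y^{\mathbb Q}=d\mathbb Q^r/d\mathbb P_\kappa$ and, when this density is strictly positive, $\mathbf I(\mathbb Q)=(U_x)^{-1}(Y^{\mathbb Q})$.

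**4. The dual optimization problem and the main result.**

4.1. *The dual problem.* For $y\ge0$, let
$$v(y)=\inf_{\mathbb Q\in\mathcal D(y)}\big(\mathbf V(\mathbb Q)+\langle e,\mathbb Q\rangle\big),\qquad\text{where }\mathbf V(\mathbb Q)=\sup_{c\in\mathcal V_+}\big(\mathbf U(c)-\langle c,\mathbb Q\rangle\big).\tag{4.1}$$
For $y<0$, set $v(y)=+\infty$.

4.2. *The main result.* We write $u'$ for the right derivative, since $u$ need not be differentiable [Larsen, Soner and Žitković (2017); Cvitanić, Schachermayer and Wang (2017)].

THEOREM 4.1. *Under the assumptions of Section 2:*

1. *The function $u$ is concave. It is finite and strictly increasing on $(-\mathcal L,\infty)$, and equals $-\infty$ on $(-\infty,-\mathcal L)$.*
2. *We have $u'(x)\to0$ as $x\to\infty$. Moreover, $u'(x)\to\infty$ as $x\downarrow-\mathcal L$, provided that $\mathcal A(-\mathcal L)$ contains no a.e. strictly positive process. This proviso holds whenever the infimum defining $\mathcal L$ is attained.*
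3. *We have $v(y)=\sup_x[u(x)-xy]$ for all $y$. The function $v$ is finite and continuously differentiable on $(0,\infty)$.*
4. *We have $v'(y)\to-\infty$ as $y\downarrow0$, and $v'(y)\to\mathcal L$ as $y\to\infty$.*
5. *For every $y\ge0$, the infimum in (4.1) is attained.*
6. *For every $x>-\mathcal L$, problem (2.2) has an a.e. unique solution $\hat c^x$.*
7. *For every $x>-\mathcal L$, there is $y>0$ with $x=-v'(y)$. For every such $y$ and every minimizer $\widehat{\mathbb Q}^y$ in (4.1), we have $\hat c^x=\mathbf I(\widehat{\mathbb Q}^y)$.*

REMARK 4.1. The statement differs from Theorem 4.2 of Žitković (2005) in four places.

(a) The last limit in part 4 is printed there as $-\mathcal L$. This is a misprint, since Lemma A.5 of that paper has the correct sign.

(b) Part 2 is printed without the proviso, and is then false (Example 5.1).

(c) The infimum defining $\mathcal L$ is taken there over $\mathcal M$. This makes no difference for bounded endowments, but in general it makes part 1 false (Example 5.2). If one prefers to *define* $\mathcal A(x)$ by the budget inequalities over all of $\mathcal M$, then Theorem 4.1 and its proof hold unchanged with $\mathcal N=\mathcal M$.

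(d) The original dual domain contains measures of mass less than $y$, and it acts on unbounded processes by truncation. Either feature can destroy parts 4 and 7 (Examples 5.1 and 5.2).

4.3. *The original dual domain.* Let $\mathcal B(y)$ be the set of $\mathbb Q\in\mathbf{ba}=(\mathbb L^\infty(\mathbb P_\kappa))^*$ such that $\langle f,\mathbb Q\rangle\le yp(f)$ for all bounded $f$. The domain $\mathcal D_\kappa(y)$ of Žitković (2005) is $y$ times the bipolar of $\{\mathbb Q_\kappa:\mathbb Q\in\mathcal M\}$ in $\mathbf{ba}$. We check in Appendix B that
$$\mathcal D_\kappa(y)=\bigcup_{0\le\xi\le y}\mathcal B(\xi).\tag{4.2}$$
These measures act on $\mathcal V_+$ by $\langle c,\mathbb Q\rangle=\sup_n\langle c\wedge n,\mathbb Q\rangle$. Let $v_\kappa$ and $\tilde v$ be the value functions obtained from (4.1) with the domains $\mathcal D_\kappa(y)$ and $\mathcal B(y)$, respectively. Put $\tilde{\mathcal L}=\inf_{\mathcal B(1)}\langle e,\mathbb Q\rangle$.

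PROPOSITION 4.2.

1. *The infima defining $v_\kappa(y)$ and $\tilde v(y)$ are attained for every $y\ge0$. Both functions are finite and continuously differentiable on $(0,\infty)$, and both derivatives tend to $-\infty$ at $0$. At infinity, $v_\kappa'\to0$ and $\tilde v'\to\tilde{\mathcal L}$.*
2. *Suppose that $\|(e-n)^+\|\to0$, as happens for bounded $e$. Then $\mathcal L=\inf_{\mathcal M}\mathbb E^{\mathbb Q}[\mathcal E_T]$ and $\tilde v=v$, and Theorem 4.1 holds with $\mathcal B(y)$ in place of $\mathcal D(y)$. When $x\ge0$, part 7 also holds for $\mathcal D_\kappa(y)$ and $v_\kappa$.*

Thus the printed parts 3 and 5, and the first limit in part 4, hold verbatim for the original dual problem.

**5. Two examples.** In both examples $U(x)=2\sqrt x$ and $\kappa_t=\mathbf 1_{\{t=T\}}$, and all hypotheses of Žitković (2005) are satisfied.

EXAMPLE 5.1 (A bounded endowment). Let $S$ be constant and $\mathcal F_t$ trivial for $t<T$. Let $\mathcal F_T$ be generated by a variable $\eta$ that is uniform on $(0,1)$, and take $\mathcal E_T=1+\eta$. Every equivalent probability lies in $\mathcal M$, so $\mathcal L=1$. For $x\ge-1$, we have $u(x)=2\mathbb E\sqrt{x+1+\eta}$. Therefore
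$$\lim_{x\downarrow-1}u'(x)=\mathbb E[\eta^{-1/2}]=2<\infty,$$
contrary to the printed part 2. Also, $v(y)=\frac43+y$ for $y\ge2$, so $v'\to+\mathcal L$.

The sets $\mathcal D_\kappa(y)$ increase with $y$, so $v_\kappa$ is nonincreasing. Hence $x=-v_\kappa'(y)$ has no solution for $x\in(-1,0)$. Moreover, the limit of $v'_\kappa$ at infinity is $0$, which is neither $\mathcal L$ nor $-\mathcal L$.

EXAMPLE 5.2 (An unbounded endowment). This is an elementary version of a phenomenon studied by Delbaen and Schachermayer (1998b). Fix dates $0<t_1<t_2<\cdots\uparrow T$, and let $S_0=1$. At $t_n$, if the price has doubled at all earlier dates, it doubles, drops to zero or stays put, with probabilities $q_n/2$, $q_n/2$ and $1-q_n$. After the last two outcomes it remains constant. The filtration reveals these outcomes as they occur.

Doubling ends almost surely, so we take for $\Omega$ the countable set of terminating histories. The process $S$ is locally bounded. All sequences $(q_n)$ in $(0,1)$ give mutually equivalent local martingale measures, and
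$$\mathbb E^{\mathbb Q}[S_T]=\sum_n(1-q_n)\prod_{k<n}q_k=1-\prod_nq_n.$$
Let $\mathbb P$ correspond to $q_n\equiv\frac12$, and take $\mathcal E_T=S_T$.

Since $\mathbb E[S_T]=1$, the portfolio $\bar H\equiv1$ is maximal by (F1). Thus $\mathbb P\in\mathcal N$ and $\mathcal L=1$. Selling one share is acceptable and finances the constant $x+1$. Together with Jensen's inequality, this gives $u(x)=2\sqrt{x+1}$ for $x\ge-1$. However, $\inf_{\mathcal M}\mathbb E^{\mathbb Q}[S_T]=0$, so the printed part 1 would give $u=-\infty$ on $(-1,0)$.

Here $\tilde{\mathcal L}=0$ as well, so $\tilde v'\le0$ by Proposition 4.2. With the true threshold $\mathcal L=1$, parts 4 and 7 therefore fail for the truncated pairing even when the mass is fixed at $y$.

## APPENDIX A: A DIRECT PROOF OF THEOREM 4.1

LEMMA A.1 (Sublinear growth). *There are $K<\infty$ and $\gamma\in(0,1)$ such that $\int U(c)^+\le K(1+\|c\|)^\gamma$ for all $c\in\mathcal V_+$.*

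PROOF. We begin as in Kramkov and Schachermayer (1999), Lemma 6.3. By (U3) and continuity in $x$, there are $\gamma\in(0,1)$ and $x_0>0$ such that, outside one null set, $xU_x(x)\le\gamma U(x)$ whenever $x\ge x_0$ and $U(x)>0$. The continuous function $x^{-\gamma}U(x)^+$ then has nonpositive derivative wherever it is positive on $[x_0,\infty)$, so it is nonincreasing there.

Put $\lambda=1+\|c\|$ and $h=x_0+c/\lambda$. Then
$$U(c)^+\le U(\lambda h)^+\le\lambda^\gamma U(h)^+.$$
Fix $\theta\in(0,1)$ with $\theta(x_0+1)\le x_1/2$. Since $\|h\|\le x_0+1$, (3.1) gives $\theta h+(1-\theta)x_1/2\in\mathcal A(x_1)$. By concavity,
$$\theta\,\mathbf U(h)+(1-\theta)\,\mathbf U(x_1/2)\le u(x_1)<\infty.$$
As $U(h)\ge U(x_0)$ is bounded below, this bounds $\int U(h)^+$ independently of $c$. $\square$

LEMMA A.2 (Upper semicontinuity). *If $c_n\to c$ a.e. in $\mathcal V_+$ and $R=\sup_n\|c_n\|<\infty$, then $\limsup_n\mathbf U(c_n)\le\mathbf U(c)$.*

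PROOF. Let $\varepsilon>0$. By Lemma A.1, the supremum of $\mathbf U(h)-\varepsilon\|h\|$ over $\mathcal V_+$ is finite. Choose $g$ that attains it to within $\varepsilon$. Comparison with $h=c_n\vee g$, whose norm is at most $\|g\|+R$, gives
$$\mathbf U(c_n\vee g)-\mathbf U(g)\le\varepsilon(1+R).$$
Since $U(c_n\vee g)+U(c_n\wedge g)=U(c_n)+U(g)$, it follows that
$$\mathbf U(c_n)\le\mathbf U(c_n\wedge g)+\varepsilon(1+R).$$
The processes $U(c_n\wedge g)$ lie below the integrable process $U(g)$. Fatou's lemma therefore gives $\limsup_n\mathbf U(c_n\wedge g)\le\mathbf U(c\wedge g)\le\mathbf U(c)$. Let $\varepsilon\downarrow0$. $\square$

We use Komlós's lemma in the following form [Komlós (1967); Delbaen and Schachermayer (1994), Lemma A1.1]. If a nonnegative sequence $(c_n)$ is bounded in $\mathbb L^1$ of a probability measure, then some sequence of convex combinations $c_n'\in\operatorname{conv}(c_n,c_{n+1},\dots)$ converges almost surely to a finite limit.

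LEMMA A.3 (Existence in the primal problem). *The function $u$ is upper semicontinuous. On $\{u>-\infty\}$ it is strictly increasing and strictly concave, and (2.2) has a unique solution.*

PROOF. The function $u$ is nondecreasing, and $u<\infty$ by Lemma A.1 and (3.1). Suppose that $u(x+)>-\infty$, and choose $c_n\in\mathcal V_+$ with
$$\rho(c_n)\le x+1/n,\qquad\mathbf U(c_n)\ge u(x+)-1/n.$$
This sequence is bounded in norm by (3.1), hence in $\mathbb L^1(\mathbb Q_\kappa)$ for any $\mathbb Q\in\mathcal N$. Both inequalities survive the passage to convex combinations, so we may assume that $c_n\to c$ a.e. Fatou's lemma under each $\mathbb Q_\kappa$ gives $c\in\mathcal A(x)$, and Lemma A.2 gives $\mathbf U(c)\ge u(x+)$. Hence $c$ is optimal and $u(x)=u(x+)$, which proves existence and upper semicontinuity.

For $\delta>0$, we have $u(x+\delta)\ge\mathbf U(c+\delta)>u(x)$. In particular, optimizers for different capitals are different. A proper convex combination of two different optimizers is financeable from the same combination of their capitals. Its utility strictly exceeds the same combination of their utilities. This gives uniqueness when the capitals are equal, and strict concavity when they are not. $\square$

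LEMMA A.4 (Existence in the dual problem). *For $y\ge0$, the infimum in (4.1) is attained and equals*
$$w(y)=\sup_{x}[u(x)-xy]=\sup_{c\in\mathcal V_+}[\mathbf U(c)-y\rho(c)].$$
*This value is finite for $y>0$.*

PROOF. The two suprema agree because $c\in\mathcal A(x)$ means $x\ge\rho(c)$. The case $y=0$ is immediate from $\mathcal D(0)=\{0\}$. Let $y>0$, so that $w(y)$ is finite by Lemma A.1 and (3.1). Every $\mathbb Q\in\mathcal D(y)$ satisfies
$$\mathbf V(\mathbb Q)+\langle e,\mathbb Q\rangle=\sup_{c\in\mathcal V_+}[\mathbf U(c)-\langle c-e,\mathbb Q\rangle]\ge w(y).$$

To obtain equality, we use the standard sandwich construction [see Simons (2008), Chapter I]. For $f\in\mathcal V$, let
$$q(f)=\inf\big\{y\,p(f+t(c-e))-t(\mathbf U(c)-w(y)):\ t\ge0,\ c\in\mathcal V_+,\ \mathbf U(c)>-\infty\big\}.$$
Since $\mathbf U(c)-w(y)\le yp(c-e)$, we have $q(f)\ge-yp(-f)>-\infty$. The functional $q$ is positively homogeneous. It is also subadditive: combine $(t,c)$ and $(t',c')$ into $(t+t',(tc+t'c')/(t+t'))$ and use the concavity of $\mathbf U$.

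The Hahn–Banach theorem gives a linear functional $\mathbb Q\le q$. Taking $t=0$ shows that $\mathbb Q\in\mathcal D(y)$. Taking $t=1$ and $f=e-c$ shows that $\langle e-c,\mathbb Q\rangle\le w(y)-\mathbf U(c)$ for every $c$. Thus $\mathbf V(\mathbb Q)+\langle e,\mathbb Q\rangle\le w(y)$. $\square$

LEMMA A.5 (The first-order condition). *Let $\mathbb Q$ be a positive linear functional on $\mathcal V$, and let $c$ maximize $\mathbf U(\cdot)-\langle\cdot,\mathbb Q\rangle$ over $\mathcal V_+$. Then $c>0$ and $Y^{\mathbb Q}=U_x(c)$ a.e.*

PROOF. The maximum is finite, so $U(c)$ is integrable. For an optional set $A$ and $t>0$, comparison with $c+t\mathbf 1_A$ gives $\int_A(U(c+t)-U(c))/t\le\mathbb Q[A]$. By monotone convergence as $t\downarrow0$,
$$\nu[A]:=\int_AU_x(c)\le\mathbb Q[A].$$
Since $U_x(0+)=\infty$, this forces $c>0$ a.e.

If $A\subseteq A_k:=\{c\ge1/k\}$, we can also compare with $c-t\mathbf 1_A$ for $0<t\le1/(2k)$. This gives $\int_A(U(c)-U(c-t))/t\ge\mathbb Q[A]$. The integrands lie between $0$ and the bounded process $U_x(1/(2k))$, so $\nu[A]\ge\mathbb Q[A]$.

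Consequently, every countably additive measure $\nu'\le\mathbb Q$ satisfies, for every optional $A$,
$$\nu'[A]=\lim_k\nu'[A\cap A_k]\le\lim_k\nu[A\cap A_k]=\nu[A].$$
Hence $\nu=\mathbb Q^r$. $\square$

PROOF OF THEOREM 4.1. By (3.1), $\mathcal A(x)$ is empty for $x<-\mathcal L$ and contains the positive constant $x+\mathcal L$ for $x>-\mathcal L$. Lemma A.3 now gives parts 1 and 6. Lemma A.1 gives $u(x)/x\to0$, and hence $u'(x)\to0$, as $x\to\infty$. Lemma A.4 gives part 5, the finiteness of $v$ on $(0,\infty)$ and the conjugacy formula, whose two sides are both $+\infty$ for $y<0$.

Since $u$ is concave and upper semicontinuous, $-x$ is a subgradient of $v$ at $y$ exactly when $v(y)=u(x)-xy$ [Rockafellar (1970), Theorem 23.5]. For each $y>0$, strict concavity allows at most one such $x$. The convex function $v$ is therefore differentiable on $(0,\infty)$, hence $C^1$ there. This completes part 3 and shows that, for $y>0$,
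$$x=-v'(y)\iff v(y)=u(x)-xy.\tag{A.1}$$

The right side of (A.1) forces $x\ge-\mathcal L$. Conversely, each $x>-\mathcal L$ satisfies it when $y$ is a supergradient of $u$ at $x$, and such a $y$ is positive because $u$ is strictly increasing. The range of the nonincreasing function $-v'$ thus contains $(-\mathcal L,\infty)$ and lies in $[-\mathcal L,\infty)$. This proves part 4 and the first claim of part 7.

Now let $y>0$ and $x=-v'(y)$, and let $\mathbb Q$ be any minimizer in (4.1). By (A.1), $u(x)$ is finite, so $\hat c^x$ exists by Lemma A.3. Since $\langle\hat c^x-e,\mathbb Q\rangle\le y\rho(\hat c^x)\le xy$, we have
$$\mathbf U(\hat c^x)-\langle\hat c^x,\mathbb Q\rangle\ge u(x)-xy-\langle e,\mathbb Q\rangle=v(y)-\langle e,\mathbb Q\rangle=\mathbf V(\mathbb Q).$$
Lemma A.5 gives $\hat c^x>0$ and $\hat c^x=\mathbf I(\mathbb Q)$, which proves part 7.

Finally, suppose that $u'$ has a finite limit $y$ at $-\mathcal L$. Then $y>0$, the value $u(-\mathcal L)=u(-\mathcal L+)$ is finite, and $y$ is a supergradient of $u$ at $-\mathcal L$. So (A.1) holds with $x=-\mathcal L$, and the preceding paragraph produces a strictly positive element of $\mathcal A(-\mathcal L)$. If some $\mathbb Q\in\mathcal N$ attains $\mathcal L$, no such element exists, because every $c\in\mathcal A(-\mathcal L)$ then has $\langle c,\mathbb Q_\kappa\rangle\le0$. This completes part 2. $\square$

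## APPENDIX B: PROOF OF PROPOSITION 4.2

*The domain.* By (F3), $\mathcal M$ and $\mathcal N$ define the same functional $p$ on bounded processes. So, for $y>0$, membership in $\mathcal D_\kappa(y)$ means that $\langle f,\mathbb Q\rangle\le y$ for every bounded $f$ with $p(f)\le1$. Testing with the constants $f\le1$ shows that $\xi=\langle1,\mathbb Q\rangle$ lies in $[0,y]$. Testing with $f=t(g-p(g))$, for bounded $g$ and $t\to\infty$, shows that $\mathbb Q\in\mathcal B(\xi)$. The reverse inclusion in (4.2) and the case $y=0$ are clear.

*Existence.* For $\mathbb Q\in\mathcal B(1)$, the truncated pairing is at most $\|c\|$. It is positively homogeneous, and it is additive because
$$(c+c')\wedge n\le c\wedge n+c'\wedge n\le(c+c')\wedge2n.$$
It therefore extends linearly to $\mathcal V$. Let $\tilde p(f)=\sup_{\mathcal B(1)}\langle f,\mathbb Q\rangle$, and define $\tilde\rho$ and $\tilde u$ from $\tilde p$ as before. The set $\mathcal B(1)$ contains $\mathbb Q_\kappa$ for every $\mathbb Q\in\mathcal M$. Hence $\tilde p\ge p$, with equality on bounded processes, and $\tilde\rho$ satisfies (3.1) with $\tilde{\mathcal L}$ in place of $\mathcal L$.

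Apply Lemma A.4 with $\tilde p$ in place of $p$. It gives a minimizer $\ell$ among all linear functionals below $y\tilde p$, a class that includes $\mathcal B(y)$. Let $\mathbb Q\in\mathcal B(y)$ be the restriction of $\ell$ to bounded processes. Then $\langle e,\mathbb Q\rangle\le\langle e,\ell\rangle$ and, by monotone convergence,
$$\mathbf U(c)-\langle c,\mathbb Q\rangle=\lim_n[\mathbf U(c\wedge n)-\langle c\wedge n,\ell\rangle]\le\mathbf V(\ell).$$
So $\mathbb Q$ is also a minimizer, and $\tilde v$ is the conjugate of $\tilde u$.

*Differentiability.* The only step of Lemma A.3 that may fail for $\tilde\rho$ is the appeal to Fatou's lemma. We repair it by the closure argument of Hugonnier and Kramkov (2004), Lemma 11. Let $\bar{\mathcal A}(x)\subseteq\mathcal V_+$ consist of the a.e. limits of sequences $c_n\in\mathcal V_+$ with $\limsup_n\tilde\rho(c_n)\le x$. For such a limit $c$ and any $\delta>0$,
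$$\mathbf U(c)\le\mathbf U(c+\delta)\le\liminf_n\mathbf U(c_n+\delta)\le\tilde u(x+2\delta).$$
Thus $\mathbf U\le\tilde u(x+)$ on $\bar{\mathcal A}(x)$. When $\tilde u(x+)$ is finite, the first paragraph of the proof of Lemma A.3 produces an element of $\bar{\mathcal A}(x)$ that attains this bound.

The sets $\bar{\mathcal A}(x)$ behave like $\mathcal A(x)$ under convex combinations and addition of constants. The second paragraph of that proof therefore applies to the upper semicontinuous function $x\mapsto\tilde u(x+)$, whose conjugate is again $\tilde v$. The argument around (A.1) now shows that $\tilde v$ is $C^1$ on $(0,\infty)$, with $\tilde v'(0+)=-\infty$ and $\tilde v'(\infty)=\tilde{\mathcal L}\ge0$.

By (4.2), $v_\kappa(y)=\inf_{0\le\xi\le y}\tilde v(\xi)$. The convex function $\tilde v$ is strictly decreasing near $0$. So, for $y>0$, this infimum is attained at some $\xi>0$, and $v_\kappa'=\min(\tilde v',0)$. Part 1 follows.

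*Part 2.* For $\mathbb Q\in\mathcal B(1)$ and $c\in\mathcal V_+$,
$$\langle c\wedge k-e\wedge n,\mathbb Q\rangle\le p(c\wedge k-e\wedge n)\le\rho(c)+\|(e-n)^+\|.$$
Letting $k,n\to\infty$ gives $\tilde\rho=\rho$. Hence $\tilde v=v$, and the inequalities $\tilde{\mathcal L}\le\inf_{\mathcal M}\mathbb E^{\mathbb Q}[\mathcal E_T]\le\mathcal L$ are equalities.

Besides optimality, the proof of part 7 used only that $\mathbb Q$ is positive and linear with $\langle c-e,\mathbb Q\rangle\le y\rho(c)$. It therefore applies to minimizers in $\mathcal B(y)$.

Finally, let $x>-\mathcal L$ and $x\ge0$. Since $v_\kappa'=\min(v',0)$, there is $y>0$ with $v_\kappa'(y)=-x$. For any such $y$, a minimizer in $\mathcal D_\kappa(y)$ is a minimizer in $\mathcal B(\xi)$ for some $\xi$ that minimizes $v$ on $[0,y]$. This $\xi$ satisfies $v'(\xi)=-x$, so part 7 applies. $\square$
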